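\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\GG}{\mathbb G_{n,2}}
\newcommand{\nn}{\mathbf n}
\newcommand{\ee}{\mathbf e}
\newcommand{\pd}{\partial}
\newcommand{\HH}{\mathcal H^1}
\newcommand{\Gr}{\mathcal G}
\newcommand{\TT}{\mathcal T}
\newcommand{\II}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\dz}[1]{\|#1\|_{\ZZ}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

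\begin{document}

\title{H\'elein's Conjecture at Every Energy Level:\\
Boundedness of Conformal Factors Modulo Bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
\emph{Plotnikov and Toland bounded the conformal factor associated with a
finite-energy map from the disc to $\mathbb S^2$ when the area covered by the
map is less than $4\pi$. Here the restriction on the area is removed, in every
codimension. For any $W^{1,2}$ map from the disc to the Grassmannian $\GG$, the
logarithm of the conformal factor is shown to be a finite signed sum of explicit
bubbles, plus a remainder whose supremum, Dirichlet integral and $W^{2,1}$ norm
are bounded linearly by the energy $E$.}

\emph{When $n=3$, at most $k$ bubbles of a given sign are needed if the curvature
of that sign has total mass at most $4\pi(k+1)-\delta$. The supremum of the
remainder is then at most $(1/\delta+C)E$ and its Dirichlet integral at most
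$(4\pi/\delta+C)E$, where $C$ is absolute. For $n\geq4$ the quantum of curvature
is $2\pi$ instead of $4\pi$.}

\emph{Examples show that the number of bubbles and both leading coefficients are
optimal for every $k$ and $n$. Under H\'elein's hypothesis on the energy,
extended to the $k$th level, the optimal dependence on $\delta$ is logarithmic.}
\end{abstract}

\section{Introduction}

Compactness arguments for surfaces with square-integrable second fundamental
form need bounds on the conformal factor of an isothermal parameterization. Such
bounds hold below a threshold of curvature and fail above it. This paper
identifies what has to be subtracted, above the threshold, for the bounds to be
restored.

\subsection{Isothermal Immersions and Coulomb Frames}

Let $D$ be the open unit disc in $\RR^2=\CC$, and regard the Grassmannian $\GG$
of oriented planes, $n\geq3$, as the set of unit simple $2$-vectors
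$\ee_1\wedge\ee_2$ in $\Lambda^2\RR^n$. For $\nn\in W^{1,2}(D,\GG)$ put
\begin{equation}\label{Phi}
E=\int_D|\nabla\nn|^2,\qquad
\Phi=\pd_1\ee_1\cdot\pd_2\ee_2-\pd_2\ee_1\cdot\pd_1\ee_2 ,
\end{equation}
where $(\ee_1,\ee_2)$ is an orthonormal frame with $\nn=\ee_1\wedge\ee_2$. The
function $\Phi$ is the density of the pull-back of a smooth $2$-form on $\GG$, so
it is defined independently of any frame, and $2|\Phi|\leq|\nabla\nn|^2$. When
$n=3$, the Grassmannian is $\mathbb S^2$ and
$\Phi=\nn\cdot(\pd_1\nn\times\pd_2\nn)$.

The object of study is the Green potential $f$ of $\Phi$:
\begin{equation}\label{f}
-\Delta f=\Phi\text{ in }D,\qquad f=0\text{ on }\pd D .
\end{equation}
A frame for $\nn$ is a Coulomb frame when
\begin{equation}\label{coulomb}
\ee_1\cdot\pd_1\ee_2=\pd_2f,\qquad \ee_1\cdot\pd_2\ee_2=-\pd_1f,
\end{equation}
and then $|\nabla\ee_1|^2+|\nabla\ee_2|^2=|\nabla\nn|^2+2|\nabla f|^2$. If $\nn$
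is the Gauss map of an isothermal immersion with metric $e^{2\lambda}|dz|^2$,
Gauss curvature $K$ and second fundamental form $\boldsymbol A$, then
\[
E=\int|\boldsymbol A|^2\,dS,\qquad -\Delta\lambda=Ke^{2\lambda}=\Phi,
\]
so $\lambda-f$ is harmonic.

\subsection{H\'elein's Conjecture}

Following work of Toro \cite{toro} and M\"uller \& \v{S}ver\'ak \cite{MS},
H\'elein \cite[Lem.~5.1.4]{helein} obtained controlled Coulomb frames when
$E<8\pi/3$, and conjectured \cite[Conj.~5.2.3]{helein} that $E<8\pi$ is enough.
The correct threshold is $2q$, where throughout the paper
\begin{equation}\label{q}
q=4\pi\ \text{ if }n=3,\qquad q=2\pi\ \text{ if }n\geq4;
\end{equation}
see Kuwert \& Li \cite{KL} and Sch\"atzle \cite[Prop.~5.1]{schatzle}. Li, Luo \&
Tang \cite{LLT} constructed controlled frames on conformal discs in $\RR^n$ when
$\int|K|\,dS<2\pi$. For $n=3$, Plotnikov \& Toland reached the optimal threshold
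for the total curvature.

\medskip\noindent\textbf{Theorem (Plotnikov \& Toland \cite[Thm.~2.2]{PT}).}
\emph{If $\nn\in W^{1,2}(D,\mathbb S^2)$ and $\int_D|\Phi|\leq4\pi-\delta$,
$\delta>0$, then $\Phi=\pd_2\Omega_1-\pd_1\Omega_2$ with
$\|\Omega_i\|_{L^2}^2\leq(8\pi/\delta)^2E$. Hence
$\|\nabla f\|_{L^2}^2\leq CE/\delta^2$.}

\subsection{Above the Threshold}

Less is known for large curvature. In \cite[Thm.~2.4]{PT} a $W^{-1,2}$ bound is
obtained after subtracting from $\Phi$ a multiple of its own restriction to the
preimage of a subset of $\mathbb S^2$. On annuli of small energy, the logarithm
of the conformal factor of an immersion is close to a multiple of $\log|z|$; see
Bernard \& Rivi\`ere \cite{BR}, Michelat \& Rivi\`ere \cite{MR} and, recently,
Scharrer, Schlierf \& West \cite[\S2.1]{SSW}. For certain bubbling sequences of
Willmore immersions, Marque \cite[Thm.~4.1]{marque} expands it as
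$\log(\epsilon^\theta+|z|^\theta)$ plus a bounded term.

The closest statement in form is a one-dimensional theorem of Mironescu
\cite{mironescu}. It says that a map in $H^{1/2}(\mathbb S^1,\mathbb S^1)$ is a
product of M\"obius maps, their conjugates, and a map with controlled phase, with
a sharp bound on the number of factors.

The decomposition proved here holds on the whole disc for every map of finite
energy. No equation is assumed and no subsequence is taken, and the constants are
independent of the energy, the number of bubbles and the codimension.

\subsection{Organization of the Paper}

Section \ref{main} states Theorems \ref{A} and \ref{B} and two corollaries.
Section \ref{local} recalls two local facts, in the form needed later. In Section
\ref{tree} the curvature is distributed over the vertices of a finite tree, and
the resulting masses are rounded to integers. This gives a decomposition with at
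most one surplus bubble of each sign. The surplus is removed in Section
\ref{proofs}, which completes the proofs. Section \ref{examples} deals with
optimality.

\section{Notation and Main Results}\label{main}

\subsection{Notation}

The letter $C$ denotes absolute constants; in particular they do not depend on
$n$. The open disc with centre $a$ and radius $r$ is $B(a,r)$. For real $t$,
$t^\pm=\max(\pm t,0)$ and $\dz t=\dist(t,\ZZ)$. For $g$ integrable on $D$,
$\Gr g$ is the Green potential of $g|_D$, so that $f=\Gr\Phi$.

\begin{definition}
A \emph{bubble} is a function on $D$ of the form
\[
U_{a,\epsilon}(z)=\frac{q}{4\pi}\log
\frac{1+\epsilon^2}{\epsilon^2+\left|\frac{z-a}{1-\bar az}\right|^2},
\qquad a\in D,\quad0<\epsilon\leq1 .
\]
A \emph{decomposition of $f$ of type $(N^+,N^-)$, with remainder $h$}, is an
identity
\begin{equation}\label{dec}
f=\sum_{i=1}^{N^+}U_i^+-\sum_{i=1}^{N^-}U_i^-+h
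\end{equation}
in which the $U_i^\pm$ are bubbles, not necessarily distinct.
\end{definition}

When $n=3$, $-U_{0,\epsilon}$ is the logarithm of the conformal factor of the
scaled Enneper surface in \cite[\S5]{PT}. In general
$U_{a,\epsilon}=q\,\Gr\beta_{a,\epsilon}$, where, with $r=\epsilon(1-|a|^2)$,
\begin{equation}\label{beta}
\beta_{a,\epsilon}(z)=\frac{r^2}{\pi\big(\epsilon^2|1-\bar az|^2+|z-a|^2\big)^2},
\qquad\int_{\RR^2}\beta_{a,\epsilon}=1 .
\end{equation}
Since $\big|\epsilon|1-\bar az|-r\big|\leq|z-a|$, for all $z\in\CC$
\begin{equation}\label{compare}
C^{-1}(r+|z-a|)^2\leq\epsilon^2|1-\bar az|^2+|z-a|^2\leq C(r+|z-a|)^2 .
\end{equation}

\subsection{Main Results}

\begin{theorem}\label{A}
Let $n\geq3$ and $\nn\in W^{1,2}(D,\GG)$. Let the integers $k^+,k^-\geq0$ and the
number $\delta\in(0,q]$ satisfy
\begin{equation}\label{hypA}
\int_D\Phi^+\leq q(k^++1)-\delta,\qquad\int_D\Phi^-\leq q(k^-+1)-\delta .
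\end{equation}
Then $f$ has a decomposition \eqref{dec} with $N^+\leq k^+$, $N^-\leq k^-$ and
\begin{gather}
\|h\|_{L^\infty(D)}\leq\Big(\frac{q}{4\pi\delta}+C\Big)E,\qquad
\|\nabla h\|_{L^2(D)}^2\leq\Big(\frac{q^2}{4\pi\delta}+C\Big)E,\label{estA}\\
\|\nabla^2h\|_{L^1(D)}\leq\frac{C}{\delta}\,E.\label{estA2}
\end{gather}
\end{theorem}

\begin{remark}\label{all}
Condition \eqref{hypA} is no restriction on $\nn$. It always holds with
$\delta=q/2$ and $k^\pm=\lfloor\frac12+q^{-1}\int_D\Phi^\pm\rfloor$. For this
choice $k^++k^-\leq E/q$, and the three quantities in \eqref{estA} and
\eqref{estA2} are at most $CE$.\qed
\end{remark}

\begin{remark}
Take $n=3$, $k^\pm=0$ and $\Omega=(-\pd_2f,\pd_1f)$. Then Theorem \ref{A} gives
the representation of Plotnikov \& Toland with
$\|\Omega\|_{L^2}^2\leq(4\pi/\delta+C)E$, in place of a bound of order
$E/\delta^2$. Also $\Phi^+$ and $\Phi^-$ are constrained separately, so
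$\int_D|\Phi|$ may be as large as $8\pi-2\delta$.\qed
\end{remark}

When the hypothesis is placed on the energy, as in H\'elein's conjecture, the
dependence on $\delta$ is much weaker.

\begin{theorem}\label{B}
Let $n\geq3$ and $\nn\in W^{1,2}(D,\GG)$, and suppose that
$E\leq2q(k+1)-\delta$, where $k\geq0$ is an integer and $0<\delta\leq1$. Then $f$
has a decomposition \eqref{dec} with $N^++N^-\leq k$ and
\[
\|h\|_{L^\infty(D)}+\|\nabla h\|_{L^2(D)}^2+\|\nabla^2h\|_{L^1(D)}
\leq C\Big(E+\log\frac1\delta\Big).
\]
\end{theorem}

\begin{remark}
Section \ref{examples} shows the following for every $n$ and every permitted
number of bubbles. With $\delta=0$ there is no bound on $h$ in terms of an upper
bound for $E$, in either theorem. The coefficients $q/4\pi$ and $q^2/4\pi$ in
\eqref{estA} cannot be reduced. The orders $1/\delta$ in \eqref{estA2} and
$\log(1/\delta)$ in Theorem \ref{B} are optimal. The best values of the constants
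$C$ are not determined here.\qed
\end{remark}

\begin{corollary}\label{frames}
If $\nn\in W^{1,2}(D,\GG)$ and $\int_D\Phi^\pm\leq q-\delta$ for both signs, with
$\delta>0$, then $\nn$ has a Coulomb frame, and
\[
\int_D|\nabla\ee_1|^2+|\nabla\ee_2|^2\leq\Big(\frac{q^2}{2\pi\delta}+C\Big)E,
\qquad\|f\|_{L^\infty(D)}\leq\Big(\frac{q}{4\pi\delta}+C\Big)E .
\]
\end{corollary}

\begin{corollary}\label{immersions}
Let $e^{2\lambda}|dz|^2$ be the metric of a smooth isothermal immersion of $D$ in
$\RR^n$ with $\int|\boldsymbol A|^2dS<\infty$. Then there are a harmonic function
$\lambda_0$, an integer $N\leq1+q^{-1}\int|K|\,dS$, and $a_i\in D$, $r_i>0$,
$s_i=\pm1$, such that
\[
\Big|\lambda(z)-\lambda_0(z)+\frac q{2\pi}\sum_{i=1}^Ns_i\log\big(r_i+|z-a_i|\big)\Big|
\leq C\int|\boldsymbol A|^2\,dS,\qquad z\in D .
\]
\end{corollary}

\section{Local Estimates}\label{local}

\subsection{Preliminaries}

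Let $\HH$ be the real Hardy space on $\RR^2$, and write
$\{p,s\}=\pd_1p\,\pd_2s-\pd_2p\,\pd_1s$. The following results will be used.
\begin{itemize}
\item[(H1)] $\|\{p,s\}\|_{\HH}\leq C\|\nabla p\|_{L^2}\|\nabla s\|_{L^2}$ for
$p,s\in W^{1,2}(\RR^2)$ \cite{CLMS}.
\item[(H2)] $|\int G\zeta|\leq C\|G\|_{\HH}\|\nabla\zeta\|_{L^2}$ for bounded
$\zeta$ with $\nabla\zeta\in L^2(\RR^2)$, by duality with BMO. If $G$ has
integral zero and is supported in a disc of radius $r$, then
$\|G\|_{\HH}\leq Cr^{1/2}\|G\|_{L^{4/3}}$ \cite[Chs.~III, IV]{stein}.
\item[(H3)] For $G\in\HH$, the logarithmic potential of $G$ is continuous and
bounded by $C\|G\|_{\HH}$ (see \cite{MS}), and
$\|\Gr G\|_{L^\infty(D)}+\|\nabla^2\Gr G\|_{L^1(D)}\leq C\|G\|_{\HH}$
\cite{CKS}.
\end{itemize}
On a disc, (H1) and (H2) give Wente's estimate \cite{wente}: if
$-\Delta F=\{p,s\}$ and $F$ vanishes on the boundary, then
$\|\nabla F\|_{L^2}\leq C\|\nabla p\|_{L^2}\|\nabla s\|_{L^2}$. Also, smooth maps
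from a closed disc to a closed manifold are dense among $W^{1,2}$ maps
\cite[\S4]{SU}.

As in \cite{MS}, it is convenient to work in complex projective space. Let $P$ be
a map into $\CP^\nu$, and let $u$ be a local lift, that is, a unit vector in
$\CC^{\nu+1}$ spanning $P$. With $\langle\xi,\eta\rangle=\sum\bar\xi_l\eta_l$,
put $\alpha_j=\im\langle u,\pd_ju\rangle$, $D_ju=\pd_ju-i\alpha_ju$, and
\[
\sigma=\frac1\pi\im\langle D_1u,D_2u\rangle,\qquad
\mu=\frac1{2\pi}\big(|D_1u|^2+|D_2u|^2\big).
\]
These are quadratic forms in $\nabla P$ which do not depend on the lift, so they
are defined for all $P\in W^{1,2}$. Write $\sigma(B)$ and $\mu(B)$ for their
integrals over a set $B$. Clearly $|\sigma|\leq\mu$, and for a smooth lift
\begin{equation}\label{curl}
2\pi\sigma=\pd_1\alpha_2-\pd_2\alpha_1=2\sum_l\{\re u_l,\im u_l\},\qquad
|\nabla u|^2=2\pi\mu+|\alpha|^2 .
\end{equation}

For $n\geq4$, associate with $\nn$ the line spanned by
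$u=(\ee_1+i\ee_2)/\sqrt2$. For $n=3$, use instead the identification of
$\mathbb S^2$ with $\CP^1$ given in spherical coordinates by
$u=(\cos\frac\vartheta2,e^{i\varphi}\sin\frac\vartheta2)$. In both cases a direct
calculation gives
\begin{equation}\label{normal}
\sigma=\frac\Phi q,\qquad\mu=\frac{|\nabla\nn|^2}{2q},\qquad
M:=\mu(D)=\frac E{2q}.
\end{equation}

\subsection{Discs with Small Energy}

The first lemma is H\'elein's. His argument is recalled to show that the
constants are independent of $\nu$.

\begin{lemma}\label{small}
There is an absolute $\kappa>0$ with the following property. If $B$ is a disc,
$P\in W^{1,2}(B,\CP^\nu)$ and $\mu(B)\leq\kappa$, then
$\sigma=\sum_l\{p_l,s_l\}$ on $B$, where $p_l,s_l\in W^{1,2}(\RR^2)$ have mean
zero on $B$ and
\[
\sum_l\big(\|\nabla p_l\|_{L^2(\RR^2)}^2+\|\nabla s_l\|_{L^2(\RR^2)}^2\big)
\leq C\mu(B).
\]
\end{lemma}

\begin{proof}
Assume $B=D$ and $m:=\mu(B)>0$, and first let $P$ be smooth on $\overline D$. For
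$0<t\leq1$ solve $-\Delta F_t=2\pi\sigma$ in $B(0,t)$ with zero boundary values.
By \eqref{curl}, a smooth lift can be multiplied by a phase so that
$\alpha=(\pd_2F_t,-\pd_1F_t)$ on $B(0,t)$. By \eqref{curl} and Wente's estimate,
$b(t)=\|\nabla F_t\|_{L^2(B(0,t))}$ satisfies $b\leq C_1(m+b^2)$ with $C_1$
absolute. If $4C_1^2m<1$, this excludes the value $b=2C_1m$. Since $b$ is
continuous and $b(0+)=0$, it follows that $b(1)\leq2C_1m$. Thus there is a lift
with $\|\nabla u\|_{L^2(D)}^2\leq Cm$.

By density and weak compactness such a lift exists for every $P\in W^{1,2}$ with
$m\leq\kappa:=1/(8C_1^2)$. By the chain rule it satisfies
$\pi\sigma=\sum_l\{\re u_l,\im u_l\}$. It remains to subtract the means and
extend the components to $\RR^2$.
\end{proof}

\subsection{Quantization on Annuli}

Define $\psi(t)=1$ for $t\leq4$, $\psi(t)=\log(8/t)/\log2$ for $4\leq t\leq8$,
and $\psi(t)=0$ for $t\geq8$.

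\begin{lemma}\label{quant}
Let $P\in W^{1,2}(B(a,8r),\CP^\nu)$, and put
\[
X=\int\psi\big(|z-a|/r\big)\,\sigma,\qquad m=\mu\big(\{4r<|z-a|<8r\}\big).
\]
Then $\dz X\leq4m$ and $\dz X\leq m/\log2+32m^2$.
\end{lemma}

\begin{proof}
By density assume that $P$ is smooth. Put $s(\rho)=\sigma(B(a,\rho))$ and
$\tau(\rho)=\dz{s(\rho)}$. Then
\begin{equation}\label{iso}
\tau(\rho)\big(1-\tau(\rho)\big)\leq\rho\int_{\pd B(a,\rho)}\mu .
\end{equation}
This is a form of the isoholonomic inequality, see \cite{montgomery,sonnerborn}.
To verify it, lift $t\mapsto P(a+\rho e^{it})$ to a unit vector $\xi(t)$ with
$\langle\xi,\xi'\rangle=0$. By \eqref{curl} and Stokes' theorem,
$\xi(2\pi)=e^{-2\pi is}\xi(0)$. Hence
\[
\xi(t)=\sum_{\gamma\in\ZZ-s}c_\gamma e^{i\gamma t},\qquad
\sum|c_\gamma|^2=1,\qquad\sum\gamma|c_\gamma|^2=0 .
\]
If $\gamma_-\leq0<\gamma_+$ are consecutive points of $\ZZ-s$, then
$(\gamma-\gamma_-)(\gamma-\gamma_+)\geq0$ on $\ZZ-s$. Therefore
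\[
\tau(1-\tau)=-\gamma_-\gamma_+\leq\sum\gamma^2|c_\gamma|^2
=\frac1{2\pi}\int_0^{2\pi}|\xi'|^2dt\leq\rho\int_{\pd B(a,\rho)}\mu .
\]

By \eqref{iso} and the definition of $\psi$,
\[
\int_{4r}^{8r}\tau(1-\tau)\frac{d\rho}\rho\leq m,\qquad
X=\frac1{\log2}\int_{4r}^{8r}s\,\frac{d\rho}\rho .
\]
Since $\tau\leq1/2$, the minimum of $\tau$ on $[4r,8r]$ is at most
$2m/\log2\leq3m$. The oscillation of $s$ there is at most $m$. So there is an
integer $l$ with $|s-l|\leq4m$ on $[4r,8r]$, and $|X-l|\leq4m$. If $m\leq1/8$,
then $|s-l|=\tau\leq\tau(1-\tau)+16m^2$, whence $|X-l|\leq m/\log2+16m^2$. If
$m>1/8$, then $32m^2>1/2\geq\dz X$.
\end{proof}

\section{Construction of the Bubbles}\label{tree}

If $M\leq\kappa$, Lemma \ref{small} and (H1) show that $\sigma$ is the
restriction to $D$ of a function with $\HH$ norm at most $CM$. By (H2) and (H3),
Theorems \ref{A} and \ref{B} then hold with $h=f$. So in their proofs it is
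assumed that $M>\kappa$, and hence that $1\leq CM$.

Extend $P$ to the plane by $P(z)=P(1/\bar z)$. Then $\mu(\RR^2)=2M$.

\subsection{A Tree and a Partition of Unity}

Call a disc $B$ \emph{heavy} if $\mu(B)\geq\kappa$. The radii of heavy discs have
a positive lower bound, since $\mu$ is integrable. Choose heavy discs
successively, each disjoint from its predecessors and with radius at most twice
the infimum possible at that stage, until no choice remains. Their centres form a
non-empty set $Z$ with $\#Z\leq2M/\kappa$. Put $d=\dist(\cdot,Z)$. A heavy disc
$B(z,r)$ meets a chosen disc, and the first one it meets has radius at most $2r$.
Hence
\begin{equation}\label{light}
B(z,r)\text{ is not heavy if }r\leq d(z)/3 .
\end{equation}

The points of $Z$ are now arranged in a net-tree, a standard device in metric
geometry (see \cite{HM}). Let $r_0>\operatorname{diam}(Z\cup D)$ and
$r_j=2^{-j}r_0$. Choose $Z_0\subset Z_1\subset\cdots\subset Z$ so that $Z_j$ is a
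maximal subset of $Z$ with mutual distances at least $r_j$. Then $Z_0$ is a
single point, and $d_j:=\dist(\cdot,Z_j)<d+r_j$. The \emph{birth level} of
$a\in Z$ is the least $j$ with $a\in Z_j$. Fix $J\geq1$ such that no disc of
radius $r_J$ is heavy.

The vertices of the tree $\TT$ are the pairs $v=(a,j)$ with $0\leq j\leq J$ and
$a\in Z_j$. Call $a$ the centre of $v$ and $j$ its level. For $j\geq1$ the parent
of $v$ is $\hat v=(\hat a,j-1)$, where $\hat a$ is a point of $Z_{j-1}$ nearest
to $a$. Thus $|a-\hat a|<r_{j-1}$, and $\hat a=a$ unless $j$ is the birth level
of $a$. Write $w\preceq v$ if $w$ is $v$ or a descendant of $v$.

Define
\[
\Theta_j=\min_{0\leq i\leq j}\psi(d_i/r_i)\quad(0\leq j\leq J),\qquad
\Theta_{J+1}=0 .
\]
These functions decrease with $j$, and $\Theta_0=1$ on $D$. For $j\leq J$,
$\Theta_j$ is $C/r_j$-Lipschitz, equals $1$ where $d\leq3r_j$, and vanishes where
$d_j\geq8r_j$. For $v=(a,j)$ let $\theta_v=\min\{1,(9-|z-a|/r_j)^+\}$ and
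\[
\varphi_v=\frac{\theta_v\,(\Theta_j-\Theta_{j+1})}
{\max\big\{1,\sum_{b\in Z_j}\theta_{(b,j)}\big\}},\qquad
\Psi_v=\sum_{w\preceq v}\varphi_w .
\]
Then $\varphi_v\geq0$ is $C/r_j$-Lipschitz and vanishes outside $B(a,9r_j)$. The
$\varphi_v$ of level $j$ sum to $\Theta_j-\Theta_{j+1}$, so
$\sum_v\varphi_v=\Theta_0$.

Let $O_v$ be the open $r_j/2$-neighbourhood of $\supp\varphi_v$. If $j<J$, then
$d\geq3r_j/2$ on $\supp\varphi_v$ and $r_j<d<10r_j$ on $O_v$. From this, the
separation of $Z_j$, \eqref{light} and the choice of $J$, it follows that
\begin{equation}\label{overlap}
\sum_v\mathbf 1_{O_v}\leq C,\qquad\mu(O_v)\leq C,\qquad
\mu\big(B(z,r_j/2)\big)<\kappa\ \text{ for }z\in\supp\varphi_v .
\end{equation}

\begin{definition}
A vertex $v=(a,j)$ is \emph{regular} if $j\geq1$, $a\in Z_{j-1}$ and
$Z_{j+1}\cap B(a,30r_j)=\{a\}$. In that case let
$A_v=\{4r_j<|z-a|<8r_j\}$.
\end{definition}

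\begin{lemma}\label{regular}
\begin{itemize}
\item[(a)] At most $CM$ vertices are not regular.
\item[(b)] If $v=(a,j)$ is regular, then $\Psi_v=\psi(|z-a|/r_j)$, and
$\varphi_v+\varphi_{\hat v}=1$ on $A_v$.
\item[(c)] The annuli $A_v$, for $v$ regular, are pairwise disjoint.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose $(a,j)$ is not regular. Either $j$ is the birth level of $a$, or
there is $b\in Z_{j+1}\setminus\{a\}$ with $|a-b|<30r_j$. In the second case the
larger birth level $i$ of $a$ and $b$ satisfies $i\leq j+1$ and
$r_i\leq|a-b|<30r_j$. So in both cases some $c\in Z$ with $|a-c|<30r_j$ has birth
level in $[j-4,j+1]$. As $Z_j$ is $r_j$-separated, each $c$ accounts for at most
$C$ vertices.

(b) On $B(a,8r_j)$, $d_{j-1}\leq4r_{j-1}$ and $d\leq2r_i$ for $i\leq j-2$, so
$\Theta_{j-1}=1$ there. On $B(a,15r_j)$, $d_j=d_{j+1}=|z-a|$. Hence
$\Theta_j=\psi(|z-a|/r_j)$ on $B(a,15r_j)$, and $\Theta_{j+1}=0$ on $A_v$.

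A descendant $(c,i)$ of any vertex $(b,j)$ has $|c-b|\leq2(r_j-r_i)$, so
$\Psi_{(b,j)}$ vanishes outside $B(b,9r_j)$. Since
$\sum_{b\in Z_j}\Psi_{(b,j)}=\Theta_j$, and $|b-a|\geq30r_j$ when $b\neq a$, the
formula for $\Psi_v$ follows.

On $A_v$ only the $\varphi_w$ of levels $j-1$ and $j$ can be non-zero, and they
sum to $1$. Those with centre $b\neq a$ vanish there, because
$|z-b|>22r_j>9r_{j-1}$.

(c) For $z\in A_v$, the level of $v$ is the least $j$ with $\Theta_j(z)<1$.
Annuli of the same level $j$ are disjoint because their centres are at least
$30r_j$ apart.
\end{proof}

\subsection{Rounding the Curvature}

Call $v=(a,j)$ \emph{interior} if $B(a,10r_j)\subset D$. Let $\II$ be the set of
interior vertices and $\OO$ the set of all others. The root is in $\OO$, and
children of interior vertices are interior. Put
\[
x_v=\int\varphi_v\,\sigma,\qquad X_v=\sum_{w\preceq v}x_w=\int\Psi_v\,\sigma .
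\]
For $v\in\II$ the function $\varphi_v$ is supported in $D$. Using also Lemmas
\ref{quant} and \ref{regular},
\begin{equation}\label{near}
\sum_{v\in\II}x_v^\pm\leq\int_D\sigma^\pm,\qquad\sum_{v\in\II}\dz{X_v}\leq CM .
\end{equation}
For $y:\II\to\ZZ$ write $Y_v=\sum_{w\preceq v}y_w$ and
$N^\pm(y)=\sum_{v\in\II}y_v^\pm$.

\begin{lemma}\label{round}
There is $y:\II\to\ZZ$ such that
$N^\pm(y)\leq\lceil\int_D\sigma^\pm\rceil$, $|X_v-Y_v|\leq1$ for all $v\in\II$,
and
\begin{equation}\label{close}
\sum_{v\in\II}|X_v-Y_v|\leq CM .
\end{equation}
\end{lemma}

\begin{proof}
Merge the vertices of $\OO$ into a single node $o$, and add two nodes $o^+$ and
$o^-$. For $v\in\II$ give the arc $v\to\hat v$ the value $X_v$. Add an arc with
value $x_v$ into $v$, from $o^+$ if $x_v\geq0$ and from $o^-$ otherwise. Finally
add arcs $o\to o^\pm$ with values $\pm\sum_\II x_v^\pm$. This is a circulation:
inflow equals outflow at every node.

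Consider the polytope of all circulations whose value on each arc lies between
the floor and the ceiling of the value just assigned. Its extreme points are
integral \cite{HK}. Indeed, if there are arcs with non-integer values, then they
contain an undirected cycle, round which the circulation can be perturbed in both
directions.

Let $[X_v]$ be an integer nearest to $X_v$, and let $X'_v$ denote the value of a
variable circulation on $v\to\hat v$. The function $\sum_\II|X'_v-[X_v]|$ is
affine on the polytope, so at some extreme point it is at most
$\sum_\II\dz{X_v}$. Let $y_v$ be the value of this extreme point on the arc from
$o^\pm$ to $v$. Its value on $v\to\hat v$ is then $Y_v$, and
$\sum_\II|X_v-Y_v|\leq2\sum_\II\dz{X_v}$. Moreover $y_v\geq0$ if $x_v\geq0$, and
$y_v\leq0$ otherwise, so the values on $o\to o^\pm$ are $\pm N^\pm(y)$. The
result follows from \eqref{near}.
\end{proof}

\subsection{Estimates of the Remainder}

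Attach a probability density $\beta_v$ to each vertex $v=(a,j)$ as follows. If
$v\in\II$, let $\beta_v=\beta_{a,\epsilon}$ with $\epsilon=r_j/(1-|a|^2)\leq1$,
so that $q\,\Gr\beta_v$ is a bubble. If $v\in\OO$, let $\beta_v$ be the uniform
density on a disc of radius $r_j$ in $B(a,12r_j)\setminus D$, so that
$\Gr\beta_v=0$. For $y:\II\to\ZZ$ put
\[
R_y=\Gr\Big(\sigma-\sum_{v\in\II}y_v\beta_v\Big).
\]
Then $h=qR_y$ is the remainder in a decomposition of $f$ of type
$(N^+(y),N^-(y))$.

Say that a probability density $\beta$ is \emph{adapted} to $v=(a,j)$ if
\[
\beta(z)\leq C_0\,r_j^2\,(r_j+|z-a|)^{-4},
\]
where $C_0$ is a large absolute constant. By \eqref{compare}, $\beta_v$ and
$\beta_{\hat v}$ are adapted to $v$. For $\zeta\in C_0^\infty(\RR^2)$ let
$\mathcal M$ be the uncentred Hardy--Littlewood maximal function of
$|\nabla\zeta|$, and put
\[
\omega_v=r_j\inf_{B(a,r_j/2)}\mathcal M .
\]

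\begin{lemma}\label{pieces}
\begin{itemize}
\item[(a)] If $\beta$ and $\beta'$ are adapted to $v$, then
$\|\beta-\beta'\|_{\HH}\leq C$ and $|\int(\beta-\beta')\zeta|\leq C\omega_v$.
\item[(b)] The function $g_v=\varphi_v\sigma-x_v\beta_v$ satisfies
\[
\|g_v\|_{\HH}\leq C\mu(O_v),\qquad
\Big|\int g_v\zeta\Big|\leq C\mu(O_v)\big(\|\nabla\zeta\|_{L^2(O_v)}+\omega_v\big).
\]
\item[(c)] If $0\leq c_v\leq C$, then
$\sum_vc_v\omega_v\leq C\big(\sum_vc_v\big)^{1/2}\|\nabla\zeta\|_{L^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $v=(a,j)$ and $r=r_j$.

(a) Let $b_i$ be the uniform density on $B(a,2^ir)$. It suffices to treat
$\beta'=b_0$. Split $\beta=\sum_{i\geq0}\beta^i$, where $\beta^0$ is its
restriction to $B(a,r)$ and $\beta^i$ its restriction to
$B(a,2^ir)\setminus B(a,2^{i-1}r)$. Then $\beta^i\leq C4^{-i}b_i$ and, with
$t_i=\int\beta^i$,
\[
\beta-b_0=\sum_{i\geq0}\Big((\beta^i-t_ib_i)+t_i\sum_{l=1}^i(b_l-b_{l-1})\Big).
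\]
By (H2) the $i$th term has $\HH$ norm at most $C(1+i)4^{-i}$. By Poincar\'e's
inequality its integral against $\zeta$ is at most $C2^{-i}\omega_v$ in modulus.
Summation proves (a).

(b) Split $\varphi_v$ into at most $C$ functions $\varphi$ with values in
$[0,1]$, each $C/r$-Lipschitz and supported in a disc $B(z,r/4)$ with
$z\in\supp\varphi_v$. By \eqref{overlap}, Lemma \ref{small} applies on
$B=B(z,r/2)\subset O_v$, and
\[
\varphi\sigma=\sum_l\{\varphi p_l,s_l\}-\sum_lp_l\{\varphi,s_l\}.
\]
By Poincar\'e's inequality and (H1), the first sum has integral zero and $\HH$
norm at most $C\mu(B)$. Since
$\|p_l\|_{L^4(B)}\leq Cr^{1/2}\|\nabla p_l\|_{L^2}$, the second has $L^{4/3}$
norm at most $Cr^{-1/2}\mu(B)$. Let $b$ be the uniform density on $B$ and
$g=\varphi\sigma-(\int\varphi\sigma)b$. By (H2), $\|g\|_{\HH}\leq C\mu(B)$.

As $g$ vanishes outside $B$, $\zeta$ may be replaced there by its reflection in
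$\pd B$, and (H2) gives $|\int g\zeta|\leq C\mu(B)\|\nabla\zeta\|_{L^2(B)}$.
Finally, $b$ is adapted to $v$ and $|\int\varphi\sigma|\leq\mu(B)$, so (a)
controls the error made in replacing $b$ by $\beta_v$.

(c) The argument uses a weak-type estimate of the kind found in Rochberg \&
Semmes \cite{RS}. The discs $B(a,r_j/2)$, $a\in Z_j$, are disjoint. So for $t>0$,
\[
\#\{v:\omega_v>t\}\leq C\sum_jr_j^{-2}\,\big|\{\mathcal M>t/r_j\}\big|
\leq\frac C{t^2}\int\mathcal M^2\leq\frac C{t^2}\|\nabla\zeta\|_{L^2}^2 .
\]
Hence
$\sum c_v\omega_v\leq\int_0^\infty
\min\{\sum c_v,\,Ct^{-2}\|\nabla\zeta\|_{L^2}^2\}\,dt$, which gives (c).
\end{proof}

\begin{lemma}\label{first}
For $y$ given by Lemma \ref{round},
\[
\|R_y\|_{L^\infty(D)}+\|\nabla R_y\|_{L^2(D)}^2+\|\nabla^2R_y\|_{L^1(D)}\leq CM .
\]
\end{lemma}

\begin{proof}
Let
\[
G=\sum_{v\in\TT}g_v+\sum_{v\in\II}(X_v-Y_v)(\beta_v-\beta_{\hat v}).
\]
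For $w\in\II$ the coefficient of $\beta_w$ in the second sum is $x_w-y_w$, and
for $w\in\OO$ the density $\beta_w$ vanishes on $D$. Hence
$G=\sigma-\sum_\II y_v\beta_v$ on $D$, and $R_y=\Gr G$.

By Lemma \ref{pieces}(a),(b), \eqref{overlap} and \eqref{close},
$\|G\|_{\HH}\leq CM$. So (H3) gives the first and third bounds. Next, put
$c_v=\mu(O_v)+|X_v-Y_v|$, omitting the second term when $v\in\OO$. Then
$c_v\leq C$ and $\sum c_v\leq CM$. By Lemma \ref{pieces}, the Cauchy--Schwarz
inequality and \eqref{overlap},
\[
\Big|\int G\zeta\Big|\leq C\sum_vc_v\big(\|\nabla\zeta\|_{L^2(O_v)}+\omega_v\big)
\leq CM^{1/2}\|\nabla\zeta\|_{L^2}.
\]
Taking $\zeta\in C_0^\infty(D)$ gives the second bound.
\end{proof}

\section{The Optimal Number of Bubbles}\label{proofs}

A surplus bubble will be removed by moving it along the tree until it meets a
bubble of the opposite sign or leaves the disc. The cost is proportional to the
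length of the path. The path is short because each step, with at most $CM$
exceptions, accounts for a definite amount of energy.

\subsection{Paths and Cuts}

Distances in $\TT$ are measured by counting edges.

\begin{lemma}\label{path}
If $\dist(v,w)=\ell$, then $H=\Gr(\beta_v-\beta_w)$ satisfies
\[
\max\big\{\|H\|_{L^\infty(D)},\ \|\nabla H\|_{L^2(D)}^2\big\}
\leq\frac{\log2}{2\pi}\,\ell+CM,\qquad\|\nabla^2H\|_{L^1(D)}\leq C\ell .
\]
\end{lemma}

\begin{proof}
The last bound follows from Lemma \ref{pieces}(a) and (H3), applied to each edge
of the path.

The function $V_{(a,j)}=-\frac1{4\pi}\log(r_j^2+|z-a|^2)$ is the logarithmic
potential of a density adapted to $(a,j)$ and to its children. Let $V$ be the
logarithmic potential of $\beta_v-\beta_w$. By Lemma \ref{pieces}(a) and (H3),
$|V-(V_v-V_w)|\leq C$, and $|V_e-V_{\hat e}|\leq C$ for every vertex $e$ other
than the root. Except for at most $\#Z$ vertices $e$, the centres of $e$ and
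$\hat e$ coincide, and then $0\leq V_e-V_{\hat e}\leq(\log2)/2\pi$. Hence
\[
\osc V:=\sup V-\inf V\leq\frac{\log2}{2\pi}\,\ell+CM .
\]
Now $H$ is $V$ minus the harmonic extension of $V|_{\pd D}$. Therefore
$\|H\|_{L^\infty}\leq\osc V$ and
\[
\int_D|\nabla H|^2\leq\int_{\RR^2}|\nabla V|^2
=\int_{\RR^2}V(\beta_v-\beta_w)\leq\osc V.\qedhere
\]
\end{proof}

Let $y:\II\to\ZZ$ satisfy \eqref{close}, and put
\begin{gather*}
S^\pm=\{v\in\II:\pm y_v>0\},\qquad S_i^\pm=\{v\in\TT:\dist(v,S^\pm)\leq i\},\\
\ell^\pm=\dist(S^\pm,\OO),\qquad\ell^0=\dist(S^+,S^-),
\end{gather*}
the distance from an empty set being infinite.

A \emph{cancellation} of length $\ell$ is the following operation. Take
$v\in S^+\cup\OO$ and $w\in S^-\cup\OO$, not both in $\OO$, with
$\dist(v,w)=\ell$. Lower $y_v$ by one if $v\in S^+$, and raise $y_w$ by one if
$w\in S^-$. This reduces one or both of $N^\pm(y)$ by one and increases neither.
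It adds $\Gr(\beta_v-\beta_w)$ to $R_y$, and it changes the sum in \eqref{close}
by at most $\ell$.

For $S\subset\II$ the \emph{cut} $\pd S$ is the set of $v\in\II$ such that
exactly one of $v,\hat v$ is in $S$. Write $x(S)=\sum_Sx_v$, $y(S)=\sum_Sy_v$ and
\[
m(S)=\sum_{v\in\pd S,\ v\text{ regular}}\mu(A_v).
\]
Call the cut \emph{good} if every $v\in\pd S$ is regular and satisfies
$|X_v-Y_v|\leq1/2$.

\begin{lemma}\label{cut}
In a family of pairwise disjoint cuts, all but $CM$ are good, and the sum of the
numbers $m(S)$ is at most $M$. If $\pd S$ is good, then
\[
|x(S)-y(S)|\leq\min\Big\{4m(S),\ \frac{m(S)}{\log2}+32\,m(S)^2\Big\}.
\]
\end{lemma}

\begin{proof}
The first statement follows from Lemma \ref{regular}(a),(c) and \eqref{close},
since $A_v\subset D$ for regular $v\in\II$. For the second, summation by parts
gives
\[
x(S)-y(S)=\sum_{v\in\pd S}\big(\mathbf 1_S(v)-\mathbf 1_S(\hat v)\big)(X_v-Y_v).
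\]
On a good cut $|X_v-Y_v|=\dz{X_v}$. By Lemma \ref{regular}(b), Lemma \ref{quant}
applies to each term, and it remains to sum.
\end{proof}

If $S_i^\pm\subset\II$ and $v\in\pd S_i^\pm$, then the distances of $v$ and
$\hat v$ from $S^\pm$ are $i$ and $i+1$, in some order. So cuts with the same
sign and different indices are disjoint, and
\begin{equation}\label{disj}
\pd S_i^+\cap\pd S_{i'}^-=\emptyset\quad\text{if }i+i'+1<\ell^0 .
\end{equation}

\subsection{Proof of Theorem \ref{A}}

Let $\eta=\delta/q$ and take $y$ from Lemma \ref{round}. By \eqref{hypA} and
\eqref{normal}, $N^\pm(y)\leq k^\pm+1$. Call a sign \emph{surplus} if equality
holds for it. If neither sign is surplus, Lemma \ref{first} proves the theorem.

\medskip\noindent\textbf{Step 1. Choice of Cancellations.}\\
If only $+$ is surplus, put $\ell=\min(\ell^+,\ell^0)$ and $(i^+,i^-)=(\ell,0)$.
If only $-$ is surplus, exchange the signs. If both are surplus, put
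$\ell=\min(\ell^++\ell^-,\ell^0)$ and choose integers $0\leq i^\pm\leq\ell^\pm$
with $i^++i^-=\ell$.

In each case a function $y'$ with $N^\pm(y')\leq k^\pm$ is obtained from $y$ in
one of two ways: by a single cancellation of length $\ell$, or by two
cancellations of total length $\ell$, which join $S^+$ to $\OO$ and $\OO$ to
$S^-$.

\medskip\noindent\textbf{Step 2. Estimate of the Length.}\\
Consider the $\ell$ sets $S_i^\pm$, $0\leq i<i^\pm$. Each lies in $\II$, contains
$S^\pm$ and misses $S^\mp$. By \eqref{disj} their cuts are pairwise disjoint. By
\eqref{near} and \eqref{hypA},
\[
\pm y(S_i^\pm)=k^\pm+1,\qquad\pm x(S_i^\pm)\leq k^\pm+1-\eta .
\]
If the cut is good, Lemma \ref{cut} shows that $m=m(S_i^\pm)$ satisfies
$\eta\leq m/\log2+32m^2$. Considering the cases $m\geq\eta$ and $m<\eta$
separately gives
\[
1\leq m\Big(\frac1{\eta\log2}+32\Big).
\]
Summing over the good cuts, and using Lemma \ref{cut} again,
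\begin{equation}\label{length}
\ell\leq\frac M{\eta\log2}+CM .
\end{equation}

\noindent\textbf{Step 3. Estimate of the Remainder.}\\
Let $H=R_{y'}-R_y$. When there are two cancellations,
$H=\Gr\beta_v-\Gr\beta_w$ with $v\in S^+$ and $w\in S^-$, and
\[
\int_D\nabla\Gr\beta_v\cdot\nabla\Gr\beta_w=\int_D\beta_v\,\Gr\beta_w\geq0 .
\]
So the Dirichlet integral of $H$ is at most the sum of those of its two terms. In
all cases, therefore, Lemma \ref{path} and \eqref{length} give
\[
\max\big\{\|H\|_{L^\infty},\ \|\nabla H\|_{L^2}^2\big\}\leq\frac M{2\pi\eta}+CM,
\qquad\|\nabla^2H\|_{L^1}\leq\frac{CM}\eta .
\]
Since $\|\Delta H\|_{L^1(D)}\leq2$,
\[
\Big|\int_D\nabla R_y\cdot\nabla H\Big|\leq2\|R_y\|_{L^\infty}\leq CM .
\]
Hence, by Lemma \ref{first}, $R_{y'}=R_y+H$ satisfies the same bounds as $H$,
with a larger $C$. With $h=qR_{y'}$, $M=E/2q$ and $\eta=\delta/q$, these are
\eqref{estA} and \eqref{estA2}.\qed

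\subsection{Proof of Theorem \ref{B}}

The length estimate is now improved by a hole-filling argument.

\begin{lemma}\label{hole}
Let $y$ satisfy \eqref{close}, let $N=N^+(y)+N^-(y)$, and suppose that
$M\leq N-\eta$ with $0<\eta\leq1$. Then there is a cancellation of length at most
$C(M+\log(1/\eta))$.
\end{lemma}

\begin{proof}
Since $N\geq1$, there is a cancellation of length
$\ell=\min(\ell^+,\ell^-,\ell^0)<\infty$. Let $i_*=\lfloor\ell/2\rfloor$. For
$0\leq i<i_*$ the sets $S_i^+$ and $S_i^-$ are disjoint subsets of $\II$, and by
\eqref{disj} all their cuts are pairwise disjoint. Put
\[
m_i=m(S_i^+)+m(S_i^-),\qquad T_i=\sum_{i<l<i_*}m_l,\qquad
\chi_i=\sum_{w\in S_i^+\cup S_i^-}\varphi_w .
\]
If $i<l<i_*$ and $v\in\pd S_l^\pm$, then neither $v$ nor $\hat v$ lies in
$S_i^+\cup S_i^-$, because $i+l+1<\ell^0$. If $v$ is also regular, then
$\chi_i=0$ on $A_v$, by Lemma \ref{regular}(b). Since $0\leq\chi_i\leq1$ and
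$\chi_i$ is supported in $D$,
\[
x(S_i^+)-x(S_i^-)\leq\int\chi_i\,\mu\leq M-T_i\leq N-\eta-T_i .
\]
On the other hand $y(S_i^+)-y(S_i^-)=N$. So if both cuts with index $i$ are good,
Lemma \ref{cut} gives $T_i+\eta\leq4m_i$, that is,
\[
T_{i-1}+\eta\geq\tfrac54\,(T_i+\eta).
\]
The $T_i$ are non-increasing and lie in $[0,M]$, so this happens for at most
$C\log(1+M/\eta)$ indices. There are at most $CM$ other indices, and the bound on
$\ell$ follows.
\end{proof}

To prove the theorem take $y$ from Lemma \ref{round}. Since
$\int_D|\sigma|\leq M<k+1$, it has $N\leq k+2$. If $N=k+2$, apply Lemma
\ref{hole} with $\eta=1$. The resulting cancellation has length at most $CM$, so
\eqref{close} persists with a larger absolute constant, and now $N\leq k+1$. If
$N=k+1$, apply Lemma \ref{hole} with $\eta=\delta/2q$.

Thus at most two cancellations, of total length at most $C(M+\log(1/\delta))$,
achieve $N\leq k$. Lemmas \ref{first} and \ref{path} complete the proof.\qed

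\subsection{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary \ref{frames}]
Theorem \ref{A} with $k^\pm=0$ gives \eqref{estA} for $h=f$. If $\nn$ is smooth
on $\overline D$, take any smooth frame. The vector fields
$\ee_1\cdot\nabla\ee_2$ and $(\pd_2f,-\pd_1f)$ both have curl $\Phi$, so they
differ by a gradient, and a rotation of the frame yields \eqref{coulomb}. The
energy of the rotated frame is $E+2\|\nabla f\|_{L^2}^2$.

In general approximate $\nn$ in $W^{1,2}$ by smooth maps. Then $\Phi$ converges
in $L^1$ and $f$ in $W^{1,1}$, and the hypothesis holds with numbers tending to
$\delta$. A subsequence of the frames converges weakly in $W^{1,2}$ and almost
everywhere. The limit is a frame for $\nn$ which satisfies \eqref{coulomb} and
the stated bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{immersions}]
Apply Theorem \ref{A} as in Remark \ref{all}. By \eqref{compare},
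\[
U_{a,\epsilon}+\frac q{2\pi}\log(r+|z-a|)-\frac q{2\pi}\log|1-\bar az|
\]
is bounded by $C$. The functions $\log|1-\bar az|$ and $\lambda-f$ are harmonic
in $D$, and there are at most $E/q$ bubbles. The result follows.
\end{proof}

\section{Examples}\label{examples}

It suffices to give examples with values in $\CP^1$. For $n=3$ this is the
target. For $n\geq4$ the linear isometry
\[
(\xi_1,\xi_2)\mapsto\frac1{\sqrt2}(\xi_1,i\xi_1,\xi_2,i\xi_2,0,\dots,0)
\]
sends unit vectors to vectors of the form $(\ee_1+i\ee_2)/\sqrt2$. So it embeds
$\CP^1$ in $\GG$ and preserves $\sigma$ and $\mu$. For $P=[1:g]$,
\[
\sigma=\frac{\det\nabla g}{\pi(1+|g|^2)^2},\qquad
\mu=\frac{|\nabla g|^2}{2\pi(1+|g|^2)^2}.
\]

\begin{lemma}\label{lower}
Suppose $\sigma(B(0,\rho))\geq k+\theta$ for $e^{-L}<\rho<1$, where $\theta>0$.
Then every decomposition \eqref{dec} with $N^+\leq k$, and any $N^-$, satisfies
\[
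\|h\|_{L^\infty}\geq\frac{q\theta L}{2\pi},\qquad
\|\nabla h\|_{L^2}^2\geq\frac{q^2\theta^2L}{2\pi},\qquad
\|\nabla^2h\|_{L^1}\geq\frac{\theta L}C .
\]
\end{lemma}

\begin{proof}
Let $\bar h(\rho)$ be the mean of $h$ on $|z|=\rho$. Then $\bar h(1)=0$ and, by
\eqref{beta},
\[
-2\pi\rho\,\bar h'(\rho)=-\int_{B(0,\rho)}\Delta h
\geq q\big(\sigma(B(0,\rho))-N^+\big)\geq q\theta,\qquad e^{-L}<\rho<1 .
\]
The first two bounds follow by integration. The third follows from the first,
because $\|h\|_{L^\infty}\leq C\|\nabla^2h\|_{L^1}$ for $h\in W^{2,1}(D)$
vanishing on $\pd D$.
\end{proof}

\subsection{Remark on Theorem \ref{A}}

Fix $k\geq0$ and $\eta=\delta/q\in(0,1)$, and define $t>0$ by
$t^2/(1+t^2)=1-\eta$. Let
\[
g_0(z)=\begin{cases}
\big((1-2|z|)/z\big)^k,&|z|\leq1/2,\\
t\,(2|z|-1)\,z/|z|,&1/2\leq|z|\leq1,\\
t\,z/|z|,&|z|\geq1,
\end{cases}
\]
where the first line is replaced by $0$ if $k=0$. The map $[1:g_0]$ is Lipschitz
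and has $\sigma\geq0$. The integrals of $\sigma$ over the three regions are $k$,
$1-\eta$ and $0$.

Now put $g(z)=g_0(e^Lz)$ on $D$. Then $\Phi\geq0$,
$\int_D\Phi=q(k+1)-\delta$, and
\[
E=2q\,\eta(1-\eta)L+O(1)\quad\text{as }L\to\infty .
\]
Lemma \ref{lower} applies with $\theta=1-\eta$. Hence, for any decompositions
with $N^+\leq k$,
\[
\liminf_{L\to\infty}\frac{\|h\|_{L^\infty}}E\geq\frac q{4\pi\delta},\qquad
\liminf_{L\to\infty}\frac{\|\nabla h\|_{L^2}^2}E
\geq\frac{q^2}{4\pi\delta}-\frac q{4\pi},
\]
and $\liminf\|\nabla^2h\|_{L^1}/E\geq1/(C\delta)$. So the constants in
\eqref{estA} are optimal up to the additive term $C$, and \eqref{estA2} has the
optimal order. The case $k=0$ also shows that, under a hypothesis on the total
curvature, bounds on $f$ must depend on $E$ as well as on $\delta$.

\subsection{Remark on Theorem \ref{B}}

The rational function $Q(z)=z^{-1}+z^{-k-1}$ has degree $k+1$. So for $[1:Q]$,
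$\sigma=\mu$ and $\sigma(\CC)=k+1$. When $s\geq2$, $|Q|\leq1$ on $\{|z|>s\}$, and
$\pi^{-1}\int_{|z|>s}|Q'|^2$ lies between $s^{-2}$ and $4s^{-2}$. Hence
\[
\tfrac14s^{-2}\leq\sigma\big(\{|z|>s\}\big)\leq4s^{-2}.
\]
For small $\epsilon>0$ put $g(z)=Q(z/\epsilon)$ on $D$. When $k=0$ this is, up to
a rotation and a change of scale, a stereographic projection as in
\cite[\S5]{PT}. Then
\[
E=2\int_D\Phi=2q(k+1)-\delta,\qquad q\epsilon^2/2\leq\delta\leq8q\epsilon^2 .
\]
Lemma \ref{lower} applies with $\theta=3/4$ and
$L=\log(1/4\epsilon)\geq\frac12\log(1/\delta)-C$. Thus, with at most $k$ bubbles,
each of the three quantities in Theorem \ref{B} is at least
$C^{-1}\log(1/\delta)-C$. The logarithm is therefore necessary at every level.
Letting $\epsilon\to0$ shows that neither $q(k+1)$ in Theorem \ref{A} nor
$2q(k+1)$ in Theorem \ref{B} can be increased.

\end{document}
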